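\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}

\title{Transcendence of tree-counting constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Wedderburn--Etherington constant and P\'olya's growth constant for stereoisomers are transcendental, of transcendence type at most four. Both numbers come from the classical enumeration of unlabelled trees.
\end{abstract}

\maketitle

\section{Introduction}

In 1922, J.~H.~M.~Wedderburn \cite{Wed} counted the meanings of an $n$th power under a multiplication that is commutative but not associative. Their number $w_n$, studied again by I.~M.~H.~Etherington \cite{Eth}, is also the number of unordered rooted binary trees with $n$ leaves. The generating series satisfies
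\begin{equation}\label{eq:wedderburn}
W(x)=x+\tfrac12\,W(x)^2+\tfrac12\,W(x^2).
\end{equation}
R.~Otter \cite{Ott} showed that $w_n$ is asymptotic to a multiple of $n^{-3/2}\xi^n$. The number $\xi=2.48325\ldots$ is known as the Wedderburn--Etherington constant. Earlier, G.~P\'olya \cite{Pol} had obtained a formula of the same shape, with growth constant $\sigma=3.2871\ldots$, for the number of stereoisomers of the alcohols $\mathrm{C}_n\mathrm{H}_{2n+1}\mathrm{OH}$. His equation is
\begin{equation}\label{eq:polya}
S(x)=1+\tfrac13\,x\,S(x)^3+\tfrac23\,x\,S(x^3).
\end{equation}

Such constants are easily computed to high precision, see \cite[\S5.6]{Fin} and \cite[Chapter VII]{FS}, but little is known of their arithmetic nature. We know of no earlier proof that $\xi$ or $\sigma$ is irrational. The results of S.~Wagner and V.~Ziegler \cite{WZ} and of A.~Dubickas \cite{Dub} on growth constants concern polynomial recursions, such as those that count trees by height, and do not apply here.

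\begin{Thm}\label{t:constants}
The numbers $\xi$ and $\sigma$ are transcendental.
\end{Thm}

Our second result is both more general and quantitative. Let $F(x)$ be a power series with non-negative integer coefficients and positive radius of convergence, which is not a polynomial. We call $F$ a {\em tree series of signature $(p,m)$} if
\begin{equation}\label{eq:tree}
F(x)=A\bigl(x,F(x)\bigr)+B\bigl(x,F(x)\bigr)\,F(x^p),
\end{equation}
where $p\ge2$ is an integer, the polynomials $A,B\in\Q[x,y]$ have non-negative coefficients, $B\neq0$, $\deg_yA\ge2$, and $m=\max\{\deg_yA,\deg_yB\}$. Thus $W$ has signature $(2,2)$ and $S$ has signature $(3,3)$.

The {\em size} of an algebraic number $\alpha$ is $t(\alpha)=\deg(\alpha)\,(1+h(\alpha))$, where $h$ is the absolute logarithmic Weil height.

\begin{Thm}\label{t:measure}
Let $\rho$ be the radius of convergence of a tree series of signature $(p,m)$ with $m<p^2$. Let $\theta<2$ be a real number such that $p^\theta>\max\{p,m\}$. Then there is a constant $C$ such that
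\[
|\rho-\alpha|>\exp\bigl(-C\,t(\alpha)^{4/(2-\theta)}\bigr)
\]
for every algebraic number $\alpha$. In particular, $\rho$ is transcendental.
\end{Thm}

The proofs rest on the fact that $F(\rho)$ is algebraic over $\Q(\rho)$, see Lemma~\ref{l:critical}. An algebraic approximation to $\rho$ therefore yields algebraic approximations to all of the numbers $F(\rho^{p^n})$, and their heights are controlled in Lemma~\ref{l:height}. We play these heights against an auxiliary function, following the method of K.~Mahler \cite{Mah}.

Mahler's own theorem requires $m<p$, and so just misses \eqref{eq:wedderburn} and \eqref{eq:polya}. The refinement of the method that reaches $m<p^2$ is due to Kumiko Nishioka \cite{Ni82}, see also \cite[Chapter 1]{Ni96}, and we follow its outline. Once Lemmas~\ref{l:critical} and~\ref{l:function} are known, the qualitative statements above can also be deduced from her theorem. The measure requires more. Known measures for non-linear Mahler equations, such as that of \cite{NT}, concern the value at a fixed algebraic point, whereas here it is the point that is approximated. We give a direct proof of both theorems.

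Our results do not cover Otter's constant $2.95576\ldots$ for trees of unrestricted degree, see Remark~\ref{r:limits}.

\section{Background}

From now on $F$ is a tree series of signature $(p,m)$, with radius of convergence $\rho$. We put $e=\max\{\deg_xA,\deg_xB\}$ and
\[
R(x,y)=\frac{y-A(x,y)}{B(x,y)},\qquad \Delta=B^2\,\frac{\partial R}{\partial y}\in\Q[x,y].
\]
Equation \eqref{eq:tree} then reads
\begin{equation}\label{eq:mahler}
F(x^p)=R\bigl(x,F(x)\bigr).
\end{equation}

\subsection{The dominant singularity}
Pringsheim's theorem states that a power series with non-negative coefficients and finite radius of convergence $\rho>0$ is singular at the point $\rho$. The way in which this locates $\rho$ goes back to P\'olya and Otter. What matters for us is that $F(\rho^p)$ can be eliminated from their conditions.

\begin{Lem}\label{l:critical}
We have $\rho<1$, and the series $F$ converges at $\rho$. Its sum $\eta=F(\rho)$ satisfies
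\[
\Delta(\rho,\eta)=0\quad\text{and}\quad \frac{\partial\Delta}{\partial y}(\rho,\eta)\neq0 .
\]
\end{Lem}

\begin{proof}
Infinitely many coefficients of $F$ are at least $1$, so $\rho\le1$. The polynomial $A$ contains a monomial $ax^iy^j$ with $a>0$ and $j\ge2$. By \eqref{eq:tree} we have $F(x)\ge ax^iF(x)^j$ for $0<x<\rho$, so $F(x)$ stays bounded as $x$ increases to $\rho$. Hence the series converges at $\rho$, and this forces $\rho<1$.

As $\rho^p<\rho$, the function
\[
G(x,y)=y-A(x,y)-B(x,y)F(x^p)=B(x,y)\bigl(R(x,y)-F(x^p)\bigr)
\]
is holomorphic near $(\rho,\eta)$. It vanishes at $(x,F(x))$ for $0<x\le\rho$. If $G_y(\rho,\eta)$ were non-zero, the implicit function theorem would continue $F$ analytically to a neighbourhood of $\rho$, contrary to Pringsheim's theorem. Since $B(\rho,\eta)>0$, we obtain $R_y(\rho,\eta)=0$, that is, $\Delta(\rho,\eta)=0$. At the point $(\rho,\eta)$ we then have
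\[
\Delta_y=B^2R_{yy}=B\,G_{yy}=-B\,\bigl(A_{yy}+B_{yy}F(\rho^p)\bigr)<0. \qedhere
\]
\end{proof}

The next lemma is an instance of a result of Keiji Nishioka on algebraic solutions of Mahler equations, see \cite[Chapter 1]{Ni96}. In our setting it has a short proof.

\begin{Lem}\label{l:function}
The series $F$ is transcendental over $\C(x)$.
\end{Lem}

\begin{proof}
Suppose that $\mathcal K=\C(x,F(x))$ is a finite extension of $\C(x)$. The singularity of $F$ at $\rho$ is not a pole, by Lemma~\ref{l:critical}, so it is a branch point. Thus $F(x^{p^n})$ has a branch point at $\rho^{1/p^n}$. By \eqref{eq:mahler}, all of these functions belong to $\mathcal K$. Hence $\mathcal K$ is ramified above infinitely many points, which is impossible.
\end{proof}

\subsection{Heights of algebraic numbers}
We use the following standard facts, see \cite[Chapters 3 and 4]{Wal}. Liouville's inequality states that
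\begin{equation}\label{eq:liouville}
\log|\gamma|\ge-\deg(\gamma)\,h(\gamma)
\end{equation}
for every non-zero algebraic number $\gamma$. Let $\|P\|$ denote the sum of the absolute values of the coefficients of a polynomial $P$. If $P,Q\in\Z[x,y]$ have degree at most $L$ in $x$ and at most $M$ in $y$, and if $\alpha,\beta$ are algebraic with $Q(\alpha,\beta)\ne0$, then
\begin{equation}\label{eq:height}
h\Bigl(\frac{P(\alpha,\beta)}{Q(\alpha,\beta)}\Bigr)\le L\,h(\alpha)+M\,h(\beta)+\log\max\{\|P\|,\|Q\|\}.
\end{equation}
The height of a root of a non-zero polynomial with algebraic coefficients exceeds the projective height of its coefficients by at most $\log2$.

Finally, we need Siegel's lemma. A system of at most $N/2$ homogeneous linear equations in $N$ unknowns, with integer coefficients bounded in absolute value by $H\ge1$, has a non-zero integer solution bounded in absolute value by $NH$.

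\section{Bounding heights and orders of vanishing}

We now assume that $m<p^2$, and fix $\theta$ as in Theorem~\ref{t:measure}. Note that $1<\theta<2$. The positive constants $c_1,c_2,\ldots$, and those implied by $\ll$ and $O$, depend only on $F$, $A$, $B$, $p$ and $\theta$. We give $\C^2$ the maximum norm, and set
\[
z_k=\bigl(\rho^{p^k},F(\rho^{p^k})\bigr),\qquad \Phi(x,y)=\bigl(x^p,R(x,y)\bigr).
\]
The points $z_k$ are bounded, $z_0=(\rho,\eta)$, and $z_{k+1}=\Phi(z_k)$ for all $k\ge0$.

\begin{Lem}\label{l:height}
There is a constant $c_1$ with the following property. Let $q=p^n$, and let $\alpha$ be an algebraic number with $|\alpha-\rho|\le \exp(-c_1q)$. Then there is a number $\beta$, of degree at most $2m$ over $\Q(\alpha)$, such that
\[
\bigl|(\alpha^q,\beta)-z_n\bigr|\le \exp(c_1q)\,|\alpha-\rho|
\quad\text{and}\quad
h(\beta)\ll q^{\theta}\,\bigl(1+h(\alpha)\bigr).
\]
\end{Lem}

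\begin{proof}
Suppose that $c_1$ is large. By Lemma~\ref{l:critical} and the implicit function theorem, the polynomial $\Delta(\alpha,y)$ has a simple root $\beta_0$ with $|\beta_0-\eta|\ll|\alpha-\rho|$. This root has degree at most $2m$ over $\Q(\alpha)$, and $h(\beta_0)\ll1+h(\alpha)$. Put $\delta=|(\alpha,\beta_0)-z_0|$, so that $\delta\ll|\alpha-\rho|$.

Both $B$ and $F$ are non-zero and have non-negative coefficients. Keeping a single monomial of each, we see that $B(z_k)\ge\exp(-O(p^k))$. There is thus a constant $c_2$ such that, on the closed ball of radius $\exp(-c_2p^k)$ about $z_k$, the polynomial $B$ has no zero and the map $\Phi$ is Lipschitz with constant $\exp(c_2p^k)$.

For $c_1$ large we have $\delta\le \exp(-2c_2q)$. By induction on $k\le n$, the point $(\alpha^{p^k},\beta_k)=\Phi^k(\alpha,\beta_0)$ is then defined, and its distance from $z_k$ is at most
\[
\delta\exp\bigl(c_2(1+p+\cdots+p^{k-1})\bigr)\le\delta \exp(c_2p^k)\le \exp(-c_2p^k).
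\]
We take $\beta=\beta_n$. It lies in $\Q(\alpha,\beta_0)$ and satisfies the first estimate.

By \eqref{eq:height} we have
\[
h(\beta_{k+1})\le m\,h(\beta_k)+e\,p^k\,h(\alpha)+O(1).
\]
Since $p^\theta$ exceeds both $m$ and $p$, the second estimate follows.
\end{proof}

We write $\ord$ for the order at $x=0$ of a power series or a Puiseux series. By Lemma~\ref{l:function}, the number
\[
v(P)=\ord P\bigl(x,F(x)\bigr)
\]
is finite for every non-zero $P\in\C[x,y]$. As in \cite{Ni82}, we need an upper bound for it.

\begin{Lem}\label{l:order}
Let $L\ge M\ge1$. If $P\in\C[x,y]$ is non-zero, with $\deg_xP\le L$ and $\deg_yP\le M$, then $v(P)\ll LM$.
\end{Lem}

\begin{proof}
Put $s_0=\max\{v(B),v(\Delta)\}$. Both $v$ and the partial degrees are additive on products. It therefore suffices to show that an irreducible polynomial $P$, of degree $l$ in $x$ and $k$ in $y$, satisfies
\begin{equation}\label{eq:irreducible}
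v(P)\le(m+p)\,lk+ek^2+l+s_0k .
\end{equation}
This is clear if $k=0$ or if $P$ divides $B$, so we exclude these cases. The polynomial
\[
P^*(x,y)=B(x,y)^k\,P\bigl(x^p,R(x,y)\bigr)
\]
has degree at most $pl+ek$ in $x$ and at most $mk$ in $y$. By \eqref{eq:mahler}, it is non-zero and $v(P^*)\ge p\,v(P)$.

Suppose first that $P$ does not divide $P^*$. Their resultant with respect to $y$ is a non-zero polynomial in $x$, of degree at most $lmk+k(pl+ek)$. It lies in the ideal $(P,P^*)$, so its order is at least $v(P)$. This gives \eqref{eq:irreducible}.

Suppose now that $P$ divides $P^*$. Let $\mathcal C$ be the smooth projective model of the curve $P=0$, and let $g$ be its genus. Then $\Phi$ induces a morphism $\psi:\mathcal C\to\mathcal C$ with $x\circ\psi=x^p$, which thus has degree $p$. The finite set $Z$ of zeros and poles of $x$ satisfies $\psi^{-1}(Z)=Z$. So $\psi$ permutes $Z$ and is totally ramified at each of its points. The Riemann--Hurwitz formula gives
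\[
2g-2\ge p\,(2g-2)+(p-1)\,|Z|,
\]
whence $|Z|\le2$. Therefore $x$ has a single zero on $\mathcal C$.

It follows that
\[
P(x,y)=a(x)\prod_{i=1}^k\bigl(y-Y_i(x)\bigr),
\]
where $a\in\C[x]$ has degree at most $l$ and the Puiseux series $Y_i$ are conjugate over $\C((x))$. In particular, $s=\ord(Y_i-F)$ does not depend on $i$, and $v(P)\le l+ks$. It remains to show that $s\le s_0$.

There is a polynomial $N(x,y,y')$, with $N(x,y,y)=\Delta(x,y)$, such that
\[
R(x,y)-R(x,y')=(y-y')\,\frac{N(x,y,y')}{B(x,y)\,B(x,y')}.
\]
Assume that $s>s_0$. Then $N(x,Y_1,F)$ has order $v(\Delta)$ and $B(x,Y_1)$ has order $v(B)$, so that
\[
\ord\bigl(R(x,Y_1)-R(x,F)\bigr)=s+v(\Delta)-2v(B)<2s .
\]
On the other hand, $P^*(x,Y_1)=0$ shows that $R(x,Y_1(x))=Y_i(x^p)$ for some $i$. By \eqref{eq:mahler}, the order just computed is that of $Y_i(x^p)-F(x^p)$, which is $ps\ge2s$. This contradiction completes the proof.
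\end{proof}

\section{Transcendence results}

\subsection{Applying Mahler's method: the proof of Theorem~\ref{t:measure}}
We first construct polynomials whose values at the points $z_n$ are small, but not too small.

\begin{Lem}\label{l:auxiliary}
There are constants $c_3\ge1$, $c_4$ and $c_5$ with the following property. For all integers $L\ge M\ge1$ there is a polynomial $P\in\Z[x,y]$, with $\deg_xP\le L$, $\deg_yP\le M$ and $\log\|P\|\ll LM$, such that
\[
\exp(-c_4\,qLM)\le|P(z_n)|\le\exp(-c_5\,qLM)
\]
whenever $q=p^n\ge c_3LM$.
\end{Lem}

\begin{proof}
The coefficient of $x^r$ in $F(x)^j$ is a non-negative integer, at most $\eta^j\rho^{-r}$. The condition $v(P)\ge LM/2$ thus amounts to $\lceil LM/2\rceil$ linear equations in the $(L+1)(M+1)$ coefficients of $P$, and these equations have integer coefficients bounded by $\exp(O(LM))$. Siegel's lemma gives a non-zero solution with $\log\|P\|\ll LM$. Write
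\[
P\bigl(x,F(x)\bigr)=\sum_{r\ge T}u_rx^r,\qquad u_r\in\Z,\quad u_T\ne0 .
\]
By Lemma~\ref{l:order}, we have $LM/2\le T\ll LM$. Moreover,
\[
U:=\sum_{r\ge T}|u_r|\,\rho^r\le\|P\|\max\{1,\eta\}^M\le\exp(O(LM)).
\]

Now put $x=\rho^q$. If $c_3$ is large enough, then
\[
\sum_{r>T}|u_r|\,\rho^{qr}\le U\rho^{(q-1)(T+1)}=\rho^{qT}\cdot U\rho^{\,q-1-T}\le\tfrac12\,\rho^{qT}.
\]
Since $|u_T|\ge1$, we find that
\[
\tfrac12\,\rho^{qT}\le|P(z_n)|\le U\rho^{(q-1)T}.
\]
After increasing $c_3$ once more, both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:measure}]
Let $\alpha$ be algebraic, of size $t\ge1$. Let $K\ge1$ be a parameter, on which the constants below do not depend. Set
\[
M=\lceil Kt\rceil,\qquad L=\bigl\lceil M^{\theta/(2-\theta)}\bigr\rceil\ge M,
\]
and let $q=p^n$ be the least power of $p$ with $q\ge c_3LM$. Then $LM\le q\ll LM$, and so
\begin{equation}\label{eq:parameters}
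q\ll M^{2/(2-\theta)}\qquad\text{and}\qquad
\frac{q^{\theta-1}}{L}\ll M^{\theta-1}L^{\theta-2}\le\frac1M .
\end{equation}

Suppose that
\begin{equation}\label{eq:close}
|\rho-\alpha|\le\exp(-c_6\,q^2),
\end{equation}
where $c_6\ge c_1$ is a large constant. Let $\beta$ be given by Lemma~\ref{l:height} and $P$ by Lemma~\ref{l:auxiliary}, and put $\gamma=P(\alpha^q,\beta)$. On the unit ball about $z_n$, the polynomial $P$ is Lipschitz with constant $\exp(O(LM))$. Hence
\[
|\gamma-P(z_n)|\le\exp\bigl(O(q)-c_6q^2\bigr).
\]
Since $|P(z_n)|\ge\exp(-c_4q^2)$, we can fix $c_6$ so that this is at most $|P(z_n)|/2$. We then have
\begin{equation}\label{eq:upper}
0<|\gamma|\le2\exp(-c_5\,qLM).
\end{equation}

The degree of $\gamma$ is at most $2m\deg(\alpha)$. By \eqref{eq:height} and Lemma~\ref{l:height},
\[
h(\gamma)\le Lq\,h(\alpha)+M\,h(\beta)+\log\|P\|\ll(Lq+Mq^\theta)\bigl(1+h(\alpha)\bigr).
\]
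Comparing \eqref{eq:upper} with Liouville's inequality \eqref{eq:liouville}, we obtain
\[
qLM\ll t\,(Lq+Mq^\theta).
\]
We divide by $qLM$ and use \eqref{eq:parameters}, to find
\[
1\ll t\,\Bigl(\frac1M+\frac{q^{\theta-1}}{L}\Bigr)\ll\frac tM\le\frac1K .
\]
This is false once $K$ is fixed large enough, independently of $\alpha$. For this $K$, inequality \eqref{eq:close} cannot hold. By \eqref{eq:parameters} we have $q^2\ll(Kt)^{4/(2-\theta)}$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:constants} and applications}

\begin{proof}
By \eqref{eq:wedderburn}, the series $W$ is a tree series with $A=x+y^2/2$, $B=1/2$ and $p=m=2$. By \eqref{eq:polya}, so is $S$, with $A=1+xy^3/3$, $B=2x/3$ and $p=m=3$. Their radii of convergence are $1/\xi$ and $1/\sigma$, and Theorem~\ref{t:measure} applies to both.
\end{proof}

When $m\le p$, we may take $\theta$ arbitrarily close to $1$. This bounds the transcendence type by $4$.

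\begin{Cor}\label{c:type}
Let $\rho$ be the radius of convergence of a tree series of signature $(p,m)$ with $m\le p$, and let $\tau>4$. There is a constant $C'$ such that
\[
|Q(\rho)|\ge\exp\bigl(-C'(\deg Q+\log\|Q\|)^{\tau}\bigr)
\]
for every non-zero $Q\in\Z[X]$. The same holds with $1/\rho$ in place of $\rho$, and in particular for $\xi$ and $\sigma$.
\end{Cor}

\begin{proof}
Choose $\theta$ with $4/(2-\theta)=\tau$. Let $t(Q)$ be the sum of the degree of $Q$ and the logarithm of its Mahler measure. Then $t(Q)$ is non-negative, additive on products, and at most $\deg Q+\log\|Q\|$. It thus suffices to prove that $-\log|Q(\rho)|\le O(t(Q)^\tau)$ when $Q$ is irreducible of degree $d\ge1$.

Let $\alpha$ be a root of $Q$ nearest to $\rho$, so that $t(\alpha)=t(Q)$. Every root $\alpha'$ satisfies $|\alpha-\alpha'|\le2|\rho-\alpha'|$, and therefore
\[
|Q(\rho)|\ge2^{1-d}\,|Q'(\alpha)|\,|\rho-\alpha| .
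\]
As $\log\|Q\|\le t(Q)$, inequality \eqref{eq:height} gives $h(Q'(\alpha))\ll t(Q)$. Hence $\log|Q'(\alpha)|\ge-O(t(Q)^2)$ by \eqref{eq:liouville}, and Theorem~\ref{t:measure} gives the required bound. For $1/\rho$, we apply the result to $X^{\deg Q}Q(1/X)$.
\end{proof}

\begin{Cor}
For $k\ge1$, let $a_n$ be the dimension of the part of degree $n$ of the free commutative non-associative algebra on $k$ generators. Then $\limsup_n a_n^{1/n}$ is transcendental.
\end{Cor}

\begin{proof}
A basis is given by the unordered rooted binary trees with $n$ leaves, each leaf carrying one of $k$ colours. Thus $1\le a_n\le k^nw_n$, and the generating series satisfies $F(x)=kx+\frac12F(x)^2+\frac12F(x^2)$. It is a tree series of signature $(2,2)$.
\end{proof}

\begin{Rmk}\label{r:limits}
The equation for the structural isomers of the alcohols involves both $F(x^2)$ and $F(x^3)$, and that for rooted trees of unrestricted degree involves every $F(x^j)$. In these cases the conditions at the singularity no longer express the values $F(\rho^j)$ algebraically in terms of $\rho$, and we have no analogue of Lemma~\ref{l:height}. We cannot prove that the corresponding growth constants are irrational.
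\end{Rmk}

\end{document}
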